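\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bfseries On Even-Dimensional Manifolds Admitting Riemannian Metrics with\\[2pt]
Almost Positive Curvature and Non-Abelian Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\quad
We construct metrics of cohomogeneity two with non-negative sectional curvature, positive on an open dense set, on a family of $S^{2m+2}$-bundles over $\CP^m$. It follows that each of the dimensions $10,14,18,\dots$ contains infinitely many simply connected, almost positively curved manifolds which are homotopy equivalent and pairwise non-homeomorphic. In dimension six we obtain metrics on $S^2\times S^4$ which are positively curved outside a hypersurface and invariant under the diagonal $SO(3)$-action, or under any one of infinitely many $SU(2)$-actions.

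\smallskip
\noindent\textbf{MR(2010) Subject Classification}\quad 53C20, 53C21, 57S15

\section{Introduction}

The Aloff--Wallach, Eschenburg and Bazaikin spaces give infinitely many simply connected manifolds of positive sectional curvature in dimensions 7 and 13, see \cite{Zi07}. No such family is known in an even dimension, and whether one exists is an old question. Recent preprints construct positively curved metrics on several products of spheres \cite{BH26,GFL26,LP26}, but these are finitely many in each dimension.

A metric has \emph{almost positive curvature} if all 2-planes are positively curved at each point of an open dense set. Such a metric is non-negatively curved. Examples were found by Petersen and Wilhelm \cite{PW99}, Wilking \cite{Wi02} and Kerin \cite{Ke11}, among others. There are infinite families in the dimensions $4n-1$ \cite{Wi02,DW}. We know of no published infinite family in a fixed even dimension, even if positivity is required at only one point.

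Six is the lowest even dimension in which the classical examples include manifolds other than rank one symmetric spaces. Liu \cite{Liu} studied positively curved 6-manifolds with $SU(2)$ or $SO(3)$ symmetry. He showed that their Euler characteristic is 2, 4 or 6, and he could not decide whether $S^2\times S^4$ occurs. Gao and Liu \cite{GL26} refined this analysis. For $SU(2)$-actions with orbit space $S^3$ and two singular orbits, they identified every candidate with a weighted action on $S^2\times S^4$.

In this paper we show that $S^2\times S^4$ occurs in almost positive curvature, and that its analogues in higher dimensions form infinite families. For integers $m\ge1$ and $k$ let
\[
M_{m,k}=(S^{2m+1}\times S^{2m+2})/S^1,\qquad t\cdot(b,z_0,z)=(tb,z_0,t^kz),
\]
where $b\in S^{2m+1}\subset\C^{m+1}$ and $(z_0,z)\in S^{2m+2}\subset\R\oplus\C^{m+1}$. This is an $S^{2m+2}$-bundle over $\CP^m$. The group $U(m+1)$ acts diagonally on $b$ and $z$, and a circle acts on $z$ by scalars. Together they act with cohomogeneity two.

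Our first result is:

\begin{theorem}\label{thm:main}
For all $m\ge1$ and $k\neq0$, the manifold $M_{m,k}$ admits a smooth metric of non-negative sectional curvature which is invariant under $U(m+1)\times S^1$. All 2-planes are positively curved at every point with $|b^*z|^2\notin\{0,\frac12|z|^2\}$.
\end{theorem}

The parameter $k$ is detected by the first Pontryagin class if $m\ge2$, and we obtain:

\begin{theorem}\label{thm:infinite}
In every dimension $n\ge10$ with $n\equiv2\pmod4$ there are infinitely many closed simply connected manifolds of almost positive curvature which are homotopy equivalent and pairwise non-homeomorphic.
\end{theorem}

In dimension six we have:

\begin{theorem}\label{thm:six}
For each of the following actions, $S^2\times S^4$ admits an invariant metric of non-negative curvature which is positively curved outside a hypersurface.
\begin{enumerate}
\item[(1)] The diagonal $SO(3)$-action on $S^2\times S^4\subset\R^3\times(\R^3\oplus\R^2)$.
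\item[(2)] For every $k\ge2$, an action with orbit space $S^3$ and two singular orbits, with slice weights $(k-1,k+1)$ under $U(1)\subset SU(2)$. The group acting effectively is $SU(2)$ for even $k$ and $SO(3)$ for odd $k$.
\end{enumerate}
\end{theorem}

The action in (1) is the $SO(3)$-action about which Liu asks in \cite[Section 4]{Liu}. We do not obtain strictly positive curvature, so his questions remain open, as does the finiteness question for positive curvature. Our metrics do have flat planes, by Proposition~\ref{prop:limit}. The $SU(2)$-action on $S^2\times S^4$ without exceptional orbits corresponds to $k=0$ and is not covered.

The strategy is as follows. A Cheeger deformation \cite{Ch73} of the product metric leaves flat planes at every point. Each is spanned by a direction in the base and a direction $x$ in the fiber $S^{2m+2}$. We first perturb the connection by two terms. One of them is linear in the latitude of the fiber. To second order it creates positive curvature when $x$ is not tangent to a meridian, and it costs nothing when $x$ is. Closing it up at the poles produces an arbitrarily small deficit. The other term creates a surplus along the meridians, and a warping of the metric carries this surplus to the poles.

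Second order perturbations of Cheeger deformations are also the method of \cite{GFL26,LP26}, following \cite{BH26}. The quadratic form which governs our perturbation is related to the conditions in \cite{CDR92,Ta03}, and the linear term was suggested by the concavity principle of \cite{VZ14}.

Section 2 collects the curvature formulas we need. In Section 3 we describe the actions and define the metrics. Section 4 contains the proof of Theorem~\ref{thm:main}. In Section 5 we discuss the resulting examples and prove Theorems~\ref{thm:infinite} and \ref{thm:six}.

\section{Preliminaries}

We write $K(X,Y)=\ip{R(X,Y)Y}{X}$ for the unnormalized sectional curvature. A Killing field $U$ satisfies $dU^\flat(X,Y)=2\ip{\nabla_XU}{Y}$. Along a geodesic with tangent vector $x$ it satisfies
\begin{equation}\label{eq:killing}
R(U,x)x=-\nabla_x\nabla_xU,\qquad K(x,U)=|\nabla_xU|^2-\tfrac12(|U|^2)''.
\end{equation}

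Let a compact group $G$ with a bi-invariant metric act isometrically on $(P,g)$. For $u\in\g$ let $u^P$ be the action field, and define $J:TP\to\g$ by $\ip{JX}{u}=g(X,u^P)$. The Cheeger deformation $g_T$ is the metric for which
\[
(P\times G,\ g+T^{-1}\ip{\cdot}{\cdot})\to P,\qquad (p,a)\mapsto a^{-1}p,
\]
is a Riemannian submersion. It is invariant under $G$ and under all isometries of $g$ which commute with $G$. Define $X_T$ by $g_T(X_T,\cdot)=g(X,\cdot)$. We need to retain part of the O'Neill term in its curvature.

\begin{lemma}\label{lem:cheeger}
For all $X,Y\in T_pP$ and all $u\in\g$,
\[
K_{g_T}(X_T,Y_T)\ge K_g(X,Y)+\frac{T^3}{8}|[JX,JY]|^2+3g(\nabla_Xu^P,Y)-\frac34|u^P|^2-\frac6T|u|^2 .
\]
\end{lemma}

\begin{proof}
The horizontal lifts are $\bar X=(X,-TJX)$ and $\bar Y=(Y,-TJY)$. Put $\gamma=|[JX,JY]|$. Then $K(\bar X,\bar Y)=K_g(X,Y)+T^3\gamma^2/4$. The element $u$ generates a vertical Killing field $V$ with $|V|^2=|u^P|^2+|u|^2/T$ and
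\[
dV^\flat(\bar X,\bar Y)\ge2g(\nabla_Xu^P,Y)-T|u|\gamma .
\]
Since $dV^\flat(\bar X,\bar Y)=-\ip{[\bar X,\bar Y]}{V}$ for horizontal extensions, the O'Neill term is at least $\frac34(2dV^\flat(\bar X,\bar Y)-|V|^2)$. Finally $\frac32T|u|\gamma\le T^3\gamma^2/8+9|u|^2/(2T)$.
\end{proof}

The following special case of Wilking's transversal Jacobi equation is used only in Section 5.

\begin{theorem}[{\cite{Wi07}}]\label{thm:wilking}
Let $\Lambda$ be a self-adjoint $(n-1)$-dimensional space of normal Jacobi fields along a geodesic $\gamma$ in an $n$-manifold. Let $V\subset\Lambda$ be a hyperplane and $I\in\Lambda\setminus V$. Put
\[
V(t)=\{Y(t)\mid Y\in V\}\oplus\{Y'(t)\mid Y\in V,\ Y(t)=0\}.
\]
Then the component $F$ of $I$ along the unit normal $e\perp\dot\gamma$ of $V(t)$ satisfies $F''+(K(\dot\gamma,e)+a)F=0$ for a function $a\ge0$.
\end{theorem}

\section{The Structure of the Actions and of the Invariant Metrics}

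From now on $G=U(m+1)$, with $\ip uv=\frac12\operatorname{Re}\operatorname{tr}(u^*v)$ on $\g$. On $\C^{m+1}$ the symbol $\ip{\cdot}{\cdot}$ denotes the real inner product, and $\xi^\perp$ denotes the complex orthogonal complement.

Let $N$ be the unit sphere $S^{2m+2}$. We write its points as $(\sin r,\rho\xi)$, where $\xi\in S^{2m+1}$, and we put
\[
\rho=\cos r,\qquad \mu=\rho'/\rho,\qquad d=\pi/2-|r|.
\]
For $v\in\g$ we define, away from the poles,
\[
c_v=\ip{v\xi}{i\xi},\qquad \sigma_v=|v\xi-ic_v\xi|,\qquad \vartheta_v=\ip{v\xi-ic_v\xi}{d\xi}.
\]
A unit tangent vector of $N$ has the form $x=x_r\partial_r+(0,w)$ with $w\in T_\xi S^{2m+1}$. Put $x_Z=\ip{w}{i\xi}$ and $j(w)=w\xi^*-\xi w^*\in\g$, so that $\ip{j(w)}{u}=\ip{w}{u\xi}$. To a pair $(x,v)$ we attach
\[
p=v\xi-ic_v\xi,\quad q=vw-ic_vw,\quad \sigma=|p|,\quad \Delta=(|p|^2+|q|^2)^{1/2},\quad \Gamma=|[v,j(w)]|.
\]
Thus $\Delta=0$ means that $\xi$ and $w$ lie in one eigenspace of $v$.

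\begin{lemma}\label{lem:algebra}
There is a constant $C$, depending only on $m$, with the following properties.
\begin{enumerate}
\item[(1)] $\Delta\le C(\sigma+\Gamma)$.
\item[(2)] If $\sigma=1$, then $(x_r,w,q)$ lies within $C(\Gamma+|x_Z|)$ of $(\cos\alpha,\ \sin\alpha\,p,\ -\sin\alpha\,\xi)$ for some $\alpha$.
\item[(3)] If $|v|=1$ and distinct eigenvalues of $v$ differ by at least $1/2$, then $(x,v)$ lies within $C\Delta$ of a pair $(x_0,v_0)$ at the same point of $N$ for which $\Delta$ vanishes. Here $x_0$ need not be a unit vector.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p\in\xi^\perp$, $\xi^*q=-p^*w$ and
\[
[v,j(w)]=q\xi^*-\xi q^*+wp^*-pw^*.
\]
Let $w_0,q_0$ be the components of $w,q$ in $\xi^\perp$. With respect to $\C\xi\oplus\xi^\perp$, this matrix has the off-diagonal block $q_0+ix_Zp$ and the diagonal block $w_0p^*-pw_0^*$. The norm of the second block is at least a constant times $\sigma\operatorname{dist}(w_0,\R p)$, as one sees by applying it to $p$. This gives (1) and (2).

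In (3) we may assume that $\Delta$ is small, since otherwise $v_0=0$ will do. Then $ic_v$ is within $\Delta$ of an eigenvalue, and $\xi$ and $w$ are within $C\Delta$ of its eigenspace. Conjugate $v$ by a unitary matrix which is $C\Delta$-close to the identity, so that this eigenspace contains $\xi$. Then project $w$ to it.
\end{proof}

We work on $P=G\times N$. The group $G$ acts diagonally from the left. This action commutes with the right translations of the first factor and with the scalar circle action on $N$. The group $L=U(1)\times U(m)$ acts freely by
\[
(a,z_0,z)\mapsto(a\operatorname{diag}(t,B),z_0,t^kz),\qquad (t,B)\in L.
\]
We have $P/L=M_{m,k}$, with $b$ the first column of $a$.

Let $\phi,\lambda,\omega$ be smooth functions of $r$, to be chosen in Section~\ref{sec:form}. The functions $\phi$ and $\lambda$ vanish near the poles, and $\omega=d^4$ near the poles. Define a $\g$-valued 1-form $A$ and a field $W$ of symmetric endomorphisms of $\g$ on $N$ by
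\begin{equation}\label{eq:AW}
A_v=\ip Av=\tfrac12\rho\phi\,c_v\,dr+\lambda\rho^2\vartheta_v,\qquad
W_v=\ip{Wv}{v}=(\omega-\lambda^2\rho^2)\sigma_v^2 .
\end{equation}
In normal coordinates $\zeta=d\cdot\xi$ at a pole we have $W_v=|\zeta|^2|v\zeta|^2-\ip{v\zeta}{i\zeta}^2$. So $W$ is smooth and vanishes to fourth order at the poles. For $\ell>0$ and small $\eps>0$ put
\[
\Theta=\ell\,da\,a^{-1}+\eps A,\qquad g_\eps=g_N+\ip{(1+\eps^2W)^{-1}\Theta}{\Theta}.
\]
This metric is invariant under all three actions. The metric in Theorem~\ref{thm:main} will be the quotient by $L$ of the Cheeger deformation $(g_\eps)_T$ along the left action of $G$.

We identify each tangent space of $P$ with $TN\oplus\g$. The symbol $y+v$ stands for the vector which projects to $y$ and on which $\Theta$ equals $(1+\eps^2W)v$. Its dual 1-form is $\ip{y}{\cdot}+\ip{v}{\Theta(\cdot)}$. We call a vector or a plane \emph{admissible} if it is $g_\eps$-orthogonal to the $L$-orbit. The vectors $X_T$ with $X$ admissible are exactly the horizontal vectors of $(P,(g_\eps)_T)\to M_{m,k}$.

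Since $A$ vanishes on the scalar circle orbits, $y+v$ is admissible if and only if
\begin{equation}\label{eq:adm}
v\in\mathfrak p_b=\{\beta b^*-b\beta^*\mid\beta\in T_bS^{2m+1}\},\qquad \tfrac\ell2\ip{vb}{ib}+k\rho\,y_Z=0.
\end{equation}
These conditions do not involve $\eps$. The normal homogeneous metric on $U(m+1)/U(m)$ is positively curved. Hence there is $c_0>0$, depending only on $m$, such that admissible vectors satisfy
\begin{equation}\label{eq:product}
K_{g_0}(x+v',y+v)=|x\wedge y|^2+\frac{|[v,v']|^2}{4\ell^2}\ge|x\wedge y|^2+\frac{c_0}{\ell^2}|v\wedge v'|^2 .
\end{equation}
So the flat admissible planes of $g_0$ are \emph{mixed}, that is, spanned by some $x\in TN$ and some $v\in\g$. The next lemma describes mixed planes which stay flat for all $\eps$.

\begin{lemma}\label{lem:flat}
Suppose that $\Delta(x,v)=0$. Let $U$ be the action field of the right translations whose value at the given point is $v$. Then $R(x,v)x=R(x,v)v=0$ and $\nabla_xU=0$ for every $g_\eps$.
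\end{lemma}

\begin{proof}
We may assume that $a=1$. Let $E$ be the eigenspace of $v$ containing $\xi$ and $w$, and let $\iota\in G$ be the reflection in $E$. The isometry $(a,z_0,z)\mapsto(\iota a\iota,z_0,\iota z)$ has the fixed point set
\[
F=U(E)\times U(E^\perp)\times N_E,\qquad N_E=N\cap(\R\oplus E),
\]
which is therefore totally geodesic.

The ideal $\mathfrak f=\R\,i\operatorname{id}_E\oplus\,\mathfrak u(E^\perp)$ contains $v$ and is complementary to $\mathfrak{su}(E)$. Every $f\in\mathfrak f$ acts on $E$ by a scalar. So on $N_E$ we have $Wf=0$ and $\vartheta_f=0$, and $c_f$ is constant. The $\mathfrak f$-component of $A|_{N_E}$ is thus exact and takes values in the center, so a change of gauge removes it. Therefore $F$ is locally the Riemannian product of a group with Lie algebra $\mathfrak f$ and of $SU(E)\times N_E$. The field $U$ is a Killing field of the first factor, and $x$ is tangent to the second.
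\end{proof}

\section{The Curvature of the $G$-manifolds}

\subsection{The Second Order Term}\label{sec:form}

Let $x$ be a unit vector of $N$, and let $y\perp x$ and $v\in\g$. Along the geodesic $\gamma$ tangent to $x$, let $\psi$ be the vector field dual to $dA_v(\dot\gamma,\cdot)$, and let $\psi'$ be its covariant derivative. Put
\[
\E^0(x,v,y)=|y|^2-\ip{\psi'}{y}+\tfrac14|\psi|^2+\tfrac12\Hess W_v(x,x).
\]
For $\zeta\in\xi^\perp$, the action field of $u_\zeta=j(\zeta)/\rho$ on $N$ has the value $(0,\zeta)$ at the given point. Define $\mathcal O=\mathcal O(x,v,y)\in\xi^\perp$ by
\[
\ip{\mathcal O}{\zeta}=2\ip{\nabla_xu_\zeta^N}{y}+\ip{\psi}{(0,\zeta)}.
\]
A number $\eta>0$ will divide $N$ into the \emph{middle zone} $d\ge2\eta$ and the \emph{polar zone} $0<d<2\eta$. We set $\E=\E^0+\frac34|\mathcal O|^2$ in the middle zone and $\E=\E^0$ in the polar zone.

\begin{proposition}\label{prop:key}
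There are functions $\phi,\lambda,\omega$ and constants $\eta,\kappa,\Lambda,c_1>0$ such that
\begin{equation}\label{eq:key}
\E(x,v,y)+\Lambda\rho^2\Gamma^2\ge c_1(|y|^2+\rho^2\Delta^2)
\end{equation}
holds in the polar zone for all $(x,v,y)$, and in the middle zone whenever $|x_Z|\le\kappa$.
\end{proposition}

\begin{proof}
\emph{Step 1: a model computation.} Let $p\in\xi^\perp$ be a unit vector. Take $v=j(p)$ and $w=\sin\alpha\,p$, with $x_r=\cos\alpha$. The geodesic tangent to $x$ lies in the great 2-sphere $S$ swept out by $\xi(s)=\cos s\,\xi+\sin s\,p$. Along $S$ consider the orthonormal fields
\[
\partial_r,\qquad e=(0,\xi'(s)),\qquad n_1=(0,i\xi'(s)),\qquad n_2=(0,i\xi(s)).
\]
Put $x^\perp=-\sin\alpha\,\partial_r+\cos\alpha\,e$. Along the geodesic $x^\perp$ is parallel, $\nabla_xn_1=-\sin\alpha\,n_2/\rho$, and $\ddot r=\mu\sin^2\alpha$.

On $S$ we have $c_v=0$, $\sigma_v=1$, $\nabla c_v=-2n_1/\rho$ and $\vartheta_v=e^\flat/\rho$, and $d\vartheta_v$ vanishes when one argument is tangent to $S$. With $f=\lambda'\rho+2\lambda\rho'$ this gives
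\begin{align*}
\psi&=f\,x^\perp+\phi\cos\alpha\,n_1,\\
\psi'&=f'\cos\alpha\,x^\perp+(\phi'\cos^2\alpha+\mu\phi\sin^2\alpha)\,n_1-\rho^{-1}\phi\cos\alpha\sin\alpha\,n_2 .
\end{align*}
Let $y_0,y_1,y_2$ be the components of $y$ along $x^\perp,n_1,n_2$. The vector $\nabla_xu^N$ is the tangential part of $ux$, and hence
\[
\ip{\mathcal O}{p}=2\mu y_0+f\cos\alpha,\qquad
\ip{\mathcal O}{ip}=2\mu y_1\cos\alpha+2\rho^{-1}y_2\sin\alpha+\phi\cos\alpha .
\]
Therefore $\E^0+\frac34|\mathcal O|^2\ge\E_++\E_-$. Here, with $\bar\omega=\omega-\lambda^2\rho^2$,
\begin{align*}
\E_+&=y_0^2-f'y_0\cos\alpha+\tfrac14f^2+\tfrac34\ip{\mathcal O}{p}^2+\tfrac12(\bar\omega''\cos^2\alpha+\mu\bar\omega'\sin^2\alpha),\\
\E_-&=y_1^2+y_2^2-\ip{\psi'}{y_1n_1+y_2n_2}+\tfrac14\phi^2\cos^2\alpha+\tfrac34\ip{\mathcal O}{ip}^2 .
\end{align*}

In $\E_+$ substitute $y_0=\hat y-\lambda\rho\cos\alpha$ and $f'=\lambda''\rho+3\lambda'\rho'-2\lambda\rho$. All terms which contain an undifferentiated $\lambda$ cancel, and so do the terms in $\lambda'\hat y$. What remains is
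\begin{equation}\label{eq:plus}
\E_+=(1+3\mu^2)\hat y^2-\lambda''\rho\,\hat y\cos\alpha+\tfrac14\lambda'^2\rho^2\sin^2\alpha+\tfrac12(\omega''\cos^2\alpha+\mu\omega'\sin^2\alpha).
\end{equation}
Since $1+3\mu^2\ge\rho^{-2}$, the first two terms add up to at least $-\frac14\lambda''^2\rho^4\cos^2\alpha$.

The minimum of $\E_-$ over $y_1,y_2$ is a smooth function $h_\phi(r,\alpha)$. It is even and $\pi$-periodic in $\alpha$, it is quadratic in $\phi$, and it vanishes off the support of $\phi$. At $\alpha=0$ we find
\begin{equation}\label{eq:minus}
h_\phi(r,0)=\phi^2-\frac{(\phi'-3\mu\phi)^2}{4(1+3\mu^2)} .
\end{equation}

\emph{Step 2: the choice of the functions.} Let $\chi$ be even, equal to 1 for $d\ge1/5$ and to 0 for $d\le1/10$, with $|\chi'|\le20$. Put $\phi_0=\rho^3\chi$ and $h(r)=h_{\phi_0}(r,0)$. By \eqref{eq:minus} we have $h\ge\rho^6(\chi^2-\chi'^2/4)$. The negative part of $h$ has integral less than $10^{-3}$ over $[0,\pi/2]$. Hence $\int_0^rh>0$ for $0<r\le\pi/2$.

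By evenness and periodicity there is $C_1$ with $h_{\phi_0}(r,\alpha)\ge h(r)\cos^2\alpha-C_1\sin^2\alpha$. Fix $\tau>0$ such that $C_1\tau^2<\rho^2/4$ for $d\ge1/10$, and set $\phi=\tau\phi_0$.

For $3\eta<1/10$ choose an odd function $\lambda$ with
\[
\lambda=r\ \text{ for }d\ge3\eta,\qquad\lambda=0\ \text{ for }d\le2\eta,\qquad|\lambda''|\le C\eta^{-2},
\]
where $C$ does not depend on $\eta$. The function $\lambda''^2\rho^4$ is bounded independently of $\eta$ and is supported in two intervals of length $\eta$. We can therefore fix $\eta$ so small that $H=\tau^2h-\frac14\lambda''^2\rho^4$ satisfies $\int_0^rH>0$ for $0<r\le\pi/2$. Note that $H(0)>0$ and that $H=0$ in the polar zone.

Next choose a smooth even function $\nu$, positive on $(-\pi/2,\pi/2)$ and equal to $6d^2$ near the poles, such that
\[
\int_0^r\nu<\int_0^rH\quad(0<r<\pi/2),\qquad \int_0^{\pi/2}\nu=\int_0^{\pi/2}H .
\]
For this, take $\nu$ very small where $d\ge\eta$ and put the rest of its mass in $d<\eta$. Define $\omega$ by $\omega'=-2\int_0^r(H-\nu)$ and $\omega(\pm\pi/2)=0$. Then $\omega=d^4$ near the poles, $\frac12\omega''+H=\nu$, and $\mu\omega'>0$ for $r\ne0$.

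By Step 1, in the model situation and in the middle zone,
\[
\E\ge\nu\cos^2\alpha+\Big(\tfrac14\lambda'^2\rho^2+\tfrac12\mu\omega'-C_1\tau^2\mathbf 1_{\{d\ge1/10\}}\Big)\sin^2\alpha .
\]
Both coefficients have a positive lower bound there. So $\E\ge c>0$ in the model situation, for all $y$.

\emph{Step 3: the middle zone.} Adding a multiple of $i\operatorname{id}$ to $v$ changes $A_v$ by a closed form and does not change $W_v$. So we may assume that $v\xi=p$ and $vw=q$.

Along the geodesic tangent to $x$, the vector $\xi(t)$ is a real linear combination of $\xi$ and $w$ with smoothly varying coefficients. The quantities $c_v$, $\sigma_v$, $\vartheta_v$, $dc_v=2\ip{v\xi}{i\,d\xi}$ and $d\vartheta_v(\dot\gamma,\cdot)$ involve $v$ only through $v\xi(t)$ and $v\dot\xi(t)$. Hence $\E$ is given by a quadratic form in $(p,q,y)$ whose coefficients depend continuously on $x$. In particular
\begin{equation}\label{eq:coercive}
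\E\ge\tfrac12|y|^2-C\Delta^2 .
\end{equation}

The model data are $(x_r,w,q)=(\cos\alpha,\sin\alpha\,p,-\sin\alpha\,\xi)$ with $|p|=1$. By Lemma~\ref{lem:algebra}(2), \eqref{eq:coercive} and compactness, there is $\kappa>0$ such that $\E\ge\frac c2\sigma^2$ whenever $\Gamma\le\kappa\sigma$ and $|x_Z|\le\kappa$. In that case $\Delta\le C\sigma$, by Lemma~\ref{lem:algebra}(1). If instead $\Gamma\ge\kappa\sigma$, then $\Delta\le C\Gamma$, and \eqref{eq:coercive} applies. In both cases $\E+C'\Gamma^2\ge c'\Delta^2$ for suitable positive constants. Adding a small multiple of \eqref{eq:coercive} gives \eqref{eq:key}.

\emph{Step 4: the polar zone.} Here $A=0$ and $W_v=\omega\sigma_v^2$. We have $\omega''\ge c\rho^2$ and $\mu\omega'\ge c\rho^2$, while $|\omega|\le C\rho^4$ and $|\omega'|\le C\rho^3$.

The great circle with initial velocity $w$ is $\xi(s)=e^{-ix_Zs}\exp(sj(w))\xi$. Along it $\sigma_v^2$ equals $\sigma_{v(s)}^2(\xi)$, where $v(s)=\operatorname{Ad}_{\exp(-sj(w))}v$. The first two derivatives of $v(s)$ at $0$ are $O(\Gamma)$. So the first two $s$-derivatives of $\sigma_v^2$ are $O(\sigma\Gamma+\Gamma^2)$. Along the geodesic of $N$ we have $\dot s=1/\rho$, $|\ddot s|\le2/\rho^2$ and $\ddot r=\mu|w|^2$ at time zero. Hence
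\[
\Hess W_v(x,x)\ge\sigma^2(\omega''x_r^2+\mu\omega'|w|^2)-C\rho^2(\sigma\Gamma+\Gamma^2)\ge\tfrac c2\rho^2\sigma^2-C'\rho^2\Gamma^2 .
\]
Together with Lemma~\ref{lem:algebra}(1) this proves \eqref{eq:key}.
\end{proof}

\subsection{The Expansion of the Curvature}

The functions in Proposition~\ref{prop:key} are now fixed. Constants denoted by $C_0$ depend only on them and on $m$. Constants denoted by $C$, and those implied by $O(\cdot)$, may also depend on $k$, $\ell$ and $T$, but never on $\eps$.

\begin{lemma}\label{lem:expansion}
Let $x$ and $v$ be unit vectors, with $v$ as in Lemma~\ref{lem:algebra}(3), and let $U$ be as in Lemma~\ref{lem:flat}. For $y\in TN$ and $v'\in\g$, the metric $g_\eps$ satisfies:
\begin{enumerate}
\item[(1)] $K(x,v)=\eps^2\big(\frac14|\psi|^2+\frac12\Hess W_v(x,x)\big)+O(\eps^3\rho^2\Delta^2)$;
\item[(2)] $\ip{R(v,x)x}{y}=-\frac\eps2\ip{\psi'}{y}+O(\eps^2\rho^2\Delta|y|)$;
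\item[(3)] $\ip{R(x,v)v}{v'}=O(\eps^2\rho^2\Delta|v'|)$;
\item[(4)] $\nabla_xU=\frac\eps2\psi+O(\eps^2\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find the Taylor coefficients in $\eps$. Up to $O(\eps^2)$, the metric $g_\eps$ is a connection metric on $P\to N$ with totally geodesic fibers, and $d\Theta=\eps\,dA+O(\eps^2)$ on horizontal vectors. The geodesic tangent to $x$ is horizontal and covers $\gamma$. Along it $\Theta(U)$ has constant length and equals $v+O(\eps)$. Thus
\[
\nabla_{\dot\gamma}U=\tfrac\eps2\psi+O(\eps^2),\qquad |U|^2=\text{const}-\eps^2W_v+O(\eps^3).
\]
Now \eqref{eq:killing} gives the main terms in (1) and (2). The Codazzi equation for the fibers shows that (3) has no term of order less than two.

It remains to bound the remainders. Regard the curvature tensor as a multilinear form on $TN\oplus\g$. It depends smoothly on $\eps$. Its $\eps$-derivatives are $O(\rho^2)$, because near the poles $A=0$ and $W$ vanishes to fourth order. So its Taylor remainder of order $n\ge1$ is $\eps^n\mathcal S$, where $\mathcal S$ has the symmetries of a curvature tensor and $|\mathcal S|\le C\rho^2$.

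Let $(x_0,v_0)$ be as in Lemma~\ref{lem:algebra}(3). By Lemma~\ref{lem:flat}, which holds for all $\eps$, both $\mathcal S(x_0,v_0,x_0,\cdot)$ and $\mathcal S(x_0,v_0,v_0,\cdot)$ vanish. By multilinearity, $\mathcal S(x,v,x,\cdot)$ and $\mathcal S(x,v,v,\cdot)$ are $O(\rho^2\Delta)$, and $\mathcal S(x,v,v,x)=O(\rho^2\Delta^2)$. The same argument for the bilinear map $(x,v)\mapsto\nabla_xU$ gives (4).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We will choose $\ell$ and $T$ first and $\eps$ last. By O'Neill's formula it suffices to estimate $K_T=K_{(g_\eps)_T}(X_T,Y_T)$ for admissible $X$ and $Y$. By continuity we may work away from the poles.

Outside any given neighborhood of the mixed planes, $g_0$ has a positive lower curvature bound on admissible planes, by \eqref{eq:product}. For small $\eps$ these planes have $K_T>0$, by Lemma~\ref{lem:cheeger} with $u=0$.

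On a plane close to a mixed one, diagonalize the squared lengths of the two components simultaneously. This gives a basis
\[
X=x+v',\qquad Y=y+v,\qquad |x|=|v|=1,\quad y\perp x,\quad v'\perp v,
\]
for which $\delta=(|y|^2+|v'|^2)^{1/2}$ is small. Applying \eqref{eq:adm} to $X$ and $Y$, and using $k\ne0$, we get
\[
\rho|x_Z|\le C\delta,\qquad|\ip{vb}{ib}|\le C\delta .
\]
A unit vector $v\in\mathfrak p_b$ has rank at most two, and its nonzero eigenvalues are $\pm i$ when $\ip{vb}{ib}=0$. We choose the neighborhood, independently of $\eps$, so small that Lemma~\ref{lem:expansion} applies and that $|x_Z|\le\kappa$ in the middle zone. Put
\[
\Xi=\delta^2+\eps^2\rho^2\Delta^2 .
\]
We estimate the terms of Lemma~\ref{lem:cheeger} in turn.

\emph{The curvature of $g_\eps$.} Expand $K_{g_\eps}(X,Y)$ in powers of $(y,v')$. The terms of degree at most one are
\[
K(x,v)+2\ip{R(v,x)x}{y}+2\ip{R(x,v)v}{v'}.
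\]
The other terms differ from $K_{g_0}(X,Y)$ by $O(\eps\delta^2)$. Since $\eps^2\rho^2\Delta\delta\le\eps\Xi$, Lemma~\ref{lem:expansion} and \eqref{eq:product} give
\begin{equation}\label{eq:A}
K_{g_\eps}(X,Y)\ge\eps^2\E^0(x,v,y/\eps)+c_0\ell^{-2}|v'|^2-C\eps\Xi .
\end{equation}

\emph{The bracket.} We have $\ip{J(y+v)}{u}=\ip{y}{u^N}+\ell\ip vu+\eps A_v(u^N)$, and $A_v(u^N)=\lambda\rho^2\ip{p}{u\xi}$. Hence
\[
JX=\rho j(w)+O(\delta),\qquad JY=\ell v+O(\delta+\eps\rho\Delta).
\]
It follows that $|[JX,JY]|^2\ge\frac12\ell^2\rho^2\Gamma^2-C\Xi$. For small $\eps$ we have $T^3/8\ge\eps$ and $\ell^2/2\ge\Lambda\eps$, and therefore
\begin{equation}\label{eq:B}
\tfrac18T^3|[JX,JY]|^2\ge\eps^2\Lambda\rho^2\Gamma^2-C\eps\Xi .
\end{equation}

\emph{The O'Neill term.} In the polar zone we take $u=0$. In the middle zone we take $u=u_\zeta$ with $\zeta=\eps\,\mathcal O(x,v,y/\eps)$. Then
\[
|u|^2+|\zeta|^2\le C_0(|y|^2+\eps^2\Delta^2),\qquad |u^P|^2\le|\zeta|^2+\ell^2|u|^2+C\eps\Xi .
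\]
The Killing fields $u^P$ and $U$ commute, so $g_\eps(\nabla_xu^P,U)=g_\eps(\nabla_xU,u^P)$. By Lemma~\ref{lem:expansion}(4) this equals $\frac\eps2\ip{\psi}{(0,\zeta)}+O(\eps\Xi)$. Comparison with the product metric $g_0$ gives
\[
g_\eps(\nabla_xu^P,y)=\ip{\nabla_xu^N}{y}+O(\eps\Xi),\qquad
|g_\eps(\nabla_{v'}u^P,Y)|\le\tfrac12|\ip{u}{[v',v]}|+C\eps\Xi .
\]
By the definition of $\mathcal O$ we obtain $g_\eps(\nabla_Xu^P,Y)\ge\frac12|\zeta|^2-C_0|u||v'|-C\eps\Xi$. We absorb $|u||v'|$ into $\ell^{-2}|v'|^2$ and $\ell^2|u|^2$, and find
\begin{equation}\label{eq:C}
3g_\eps(\nabla_Xu^P,Y)-\tfrac34|u^P|^2-\tfrac6T|u|^2
\ge\tfrac34|\zeta|^2-\frac{c_0|v'|^2}{2\ell^2}-C_0\Big(\ell^2+\frac1T\Big)(|y|^2+\eps^2\Delta^2)-C\eps\Xi .
\end{equation}

\emph{Conclusion.} In the middle zone $\rho\ge\sin2\eta$. Choose $\ell$ and $T$ so that $C_0(\ell^2+1/T)\le\frac12c_1\sin^22\eta$. Add \eqref{eq:A}, \eqref{eq:B} and, in the middle zone, \eqref{eq:C}. Proposition~\ref{prop:key} then gives, in both zones,
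\[
K_T\ge\tfrac12c_1(|y|^2+\eps^2\rho^2\Delta^2)+\tfrac12c_0\ell^{-2}|v'|^2-C\eps\Xi .
\]
For small $\eps$ the right side is at least a positive multiple of $\Xi$. So the curvature of $M_{m,k}$ is non-negative.

A flat plane away from the poles must have $\delta=\Delta=0$. Then $\ip{vb}{ib}=0$ by \eqref{eq:adm}, and $\xi$ is an eigenvector of $v$. The eigenspaces of $v$ for $\pm i$ are spanned by the unit vectors $(b\mp ivb)/\sqrt2$, and the kernel of $v$ lies in $b^\perp$. Thus $|b^*\xi|^2$ is $\frac12$ or $0$. The poles $z=0$ also satisfy $b^*z=0$, and the theorem follows.
\end{proof}

\section{Explicit Examples of $G$-manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $m\ge2$. The manifold $M_{m,k}$ is the sphere bundle of $\R\oplus\mathcal L^{\oplus(m+1)}$, where $\mathcal L\to\CP^m$ is a line bundle of degree $\pm k$. It is simply connected, has dimension $4m+2$, and is almost positively curved for $k\ne0$.

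The projection induces an isomorphism on cohomology in degrees at most 4. So $H^2$ has a generator $\alpha$ with $\alpha^2$ of infinite order. The tangent bundle is stably the pullback of $T\CP^m\oplus\mathcal L^{\oplus(m+1)}$, whence
\[
p_1(M_{m,k})=(m+1)(1+k^2)\,\alpha^2 .
\]
Rational Pontryagin classes are topological invariants \cite{No65}. So the manifolds $M_{m,k}$ with $k\ge1$ are pairwise non-homeomorphic.

Spherical fibrations with fiber $S^{2m+2}$ over $\CP^m$ lie in the stable range, where the homotopy groups of their classifying space are finite. Hence only finitely many fiber homotopy types occur, and one of them occurs for infinitely many $k$.
\end{proof}

We turn to dimension six.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $m=1$. The clutching loop of $M_{1,k}\to S^2$ rotates two orthogonal planes $k$ times each. It is null-homotopic in $SO(5)$, so $M_{1,k}$ is diffeomorphic to $S^2\times S^4$. Since $v$ has no kernel when $m=1$, the proof of Theorem~\ref{thm:main} shows that all flat planes lie over the hypersurface $2|b^*z|^2=|z|^2$.

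As an $SU(2)$-manifold, $M_{1,k}=SU(2)\times_{U(1)}S^4$, where $\operatorname{diag}(t,\bar t)$ acts by
\[
(z_0,z_1,z_2)\mapsto(z_0,t^{1-k}z_1,t^{-1-k}z_2).
\]
The center acts trivially if and only if $k$ is odd. For $k\ge2$ the circle fixes only the two poles and $S^4/U(1)\cong S^3$, which gives (2). For $k=1$ we get the sphere bundle of $TS^2\oplus\R^3$, with the trivial action on $\R^3$. The sum of $TS^2$ and a trivial line is $S^2\times\R^3$ with the diagonal action, which gives (1).
\end{proof}

\begin{example}
The lowest dimensional infinite family consists of the $S^6$-bundles $M_{2,k}$ over $\CP^2$. These 10-manifolds have Euler characteristic 6 and an isometric $SU(3)$-action, and $p_1=3(1+k^2)\alpha^2$.
\end{example}

We end by showing that flat planes cannot be avoided among metrics of our type. Let $O_\pm\cong\CP^m$ be the two sections $z=0$. In our metrics they are totally geodesic, being fixed by the scalar circle, and $|dr|=1$. So the following proposition applies to them. Its proof is a variant of the linear primitivity argument of \cite{GWZ08}.

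\begin{proposition}\label{prop:limit}
Let $g$ be a metric on $M_{m,k}$ for which $O_\pm$ are totally geodesic. Suppose that every geodesic normal to $O_+$ minimizes the distance to $O_+$ until it meets $O_-$ orthogonally, at a fixed time $l$. Then $g$ is not positively curved.
\end{proposition}

\begin{proof}
Let $f:S^{2m+1}\to O_-$ be the endpoint map on the unit normal sphere at a point of $O_+$. It is null-homotopic in $M_{m,k}$, and therefore in the retract $O_-$. A submersion $S^{2m+1}\to\CP^m$ has one-dimensional fibers and is injective on $\pi_{2m+1}$. So $f$ has a critical point. Let $\gamma$ be the corresponding geodesic.

Let $\Lambda$ be the $(4m+1)$-dimensional space of normal Jacobi fields which come from variations through geodesics normal to $O_+$. These variations are also normal to $O_-$. The subspaces $V_+$ and $V_-$ of fields vanishing at $0$ and at $l$ have dimension $2m+1$. Their intersection is $\ker df$, which has dimension at least two. So there is a hyperplane $V\supset V_++V_-$.

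In Theorem~\ref{thm:wilking} the function $F$ has no zero on $[0,l]$, because every field of $\Lambda$ which vanishes somewhere on $[0,l]$ lies in $V$. At an endpoint we may change $I$ by an element of $V$ so that $I$ is orthogonal to $V(t)$ there. Then $FF'=\ip{I'}{I}$, which is zero because $O_\pm$ are totally geodesic. So $F'(0)=F'(l)=0$. In positive curvature $|F|$ would be strictly concave, a contradiction.
\end{proof}

\end{document}
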